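# Limits of Bethe subalgebras of $Y(\mathfrak{gl}_n)$: a short proof by explicit generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilin and Rybnikov proved that the limits of the Bethe subalgebras $B(C)\subset Y(\mathfrak{gl}_n)$, with $C$ regular diagonal, are parametrized by $\overline{M}_{0,n+2}$, and that every limit is a polynomial algebra and a maximal commutative subalgebra. We give a direct elementary proof. We write down generators that are regular on a chart of $\overline{M}_{0,n+2}$, and show that their symbols restrict to coordinates on one fixed affine subspace. Freeness follows at once, and maximality follows from a short Poisson bracket computation. The generators of degree two recover the point of $\overline{M}_{0,n+2}$.

## 1. Introduction

### 1.1. The theorem

The Yangian $Y=Y(\mathfrak{gl}_n)$ is the complex unital algebra with generators $t_{ij}^{(r)}$, where $i,j\in[n]=\{1,\dots,n\}$ and $r\ge1$, and relations

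$$[t_{ij}^{(r+1)},t_{kl}^{(s)}]-[t_{ij}^{(r)},t_{kl}^{(s+1)}]=t_{kj}^{(r)}t_{il}^{(s)}-t_{kj}^{(s)}t_{il}^{(r)}\qquad(r,s\ge0),\tag{1}$$

where $t_{ij}^{(0)}=\delta_{ij}$. Setting $\deg t_{ij}^{(r)}=r$ defines a filtration by finite-dimensional subspaces $Y_0\subset Y_1\subset\cdots$.

Put $t_{ij}(u)=\sum_{r\ge0}t_{ij}^{(r)}u^{-r}$. For a $k$-element set $K=\{a_1,\dots,a_k\}\subset[n]$, the principal quantum minor is

$$t_K(u)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,t_{a_{\sigma(1)}a_1}(u)\,t_{a_{\sigma(2)}a_2}(u-1)\cdots t_{a_{\sigma(k)}a_k}(u-k+1),\qquad t_\varnothing(u)=1.$$

It does not depend on the ordering of $K$ [M, §1.6].

Let $T^{\rm reg}$ be the set of matrices $C=\operatorname{diag}(z_1,\dots,z_n)$ with distinct nonzero $z_i$. The *Bethe subalgebra* $B(C)$ is generated by the coefficients $\tau_k^{(r)}$ of the series

$$\tau_k(u,C)=\sum_{|K|=k}\Big(\prod_{i\in K}z_i\Big)t_K(u)=\sum_{r\ge0}\tau_k^{(r)}u^{-r},\qquad 1\le k\le n.$$

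These are the usual traces over $\Lambda^k\mathbb C^n$, written in the standard basis. The algebra $B(C)$ depends only on the class of $C$ in $M=T^{\rm reg}/\mathbb C^*$. We identify $M$ with $M_{0,n+2}$ by means of the marked points $\infty,z_1,\dots,z_n,0$, and write $\overline M=\overline{M}_{0,n+2}$.

The dimension $N_r$ of $B(C)\cap Y_r$ is independent of $C$; this is reproved in Corollary 5. So there are maps

$$\theta_r:M\to\prod_{i=1}^r\operatorname{Gr}(N_i,Y_i),\qquad C\mapsto\big(B(C)\cap Y_i\big)_{i=1}^r .$$

Let $Z_r$ be the closure of the image, and let $Z=\varprojlim Z_r$. A point of $Z$ is an increasing sequence of subspaces of $Y$. Their union is called a *limit subalgebra*.

**Theorem.**

1. *For every $r\ge2$, the map $\theta_r$ extends to an isomorphism $\overline{M}_{0,n+2}\to Z_r$. Hence $Z\cong\overline{M}_{0,n+2}$.*
2. *Every limit subalgebra is a polynomial algebra, with $n$ free generators in each degree $r\ge1$.*
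3. *Every limit subalgebra $B$ is maximal commutative in $Y$. Moreover, $\operatorname{gr}B$ is maximal Poisson commutative in $\operatorname{gr}Y$.*

### 1.2. Previous work and what is new

Nazarov and Olshanski [NO] proved that $B(C)$ is free and maximal commutative for $C\in T^{\rm reg}$. The isomorphism $Z\cong\overline M$, together with the freeness and maximal commutativity of all limits, is the Main Theorem of Ilin and Rybnikov [IR1].

Their proof uses Olshanski's centralizer construction to pass to shift of argument subalgebras of $U(\mathfrak{gl}_{n+k})$ with $k\to\infty$. It then applies:

- Shuvalov's description of the limits of shift of argument subalgebras [S];
- Tarasov's theorems on their maximality [T1] and unique quantization [T2];
- the Aguirre–Felder–Veselov theorem on Gaudin subalgebras [AFV];
- Knop's theorem on invariant differential operators [Kn].

Later, [IR2] gave a new proof of the description of the degenerations in which $C$ tends to infinity in the torus. The paper [IR3] treats the quadratic components for arbitrary root systems. I know of no other proof of the full theorem.

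What is new here is the proof, and with it formula (10), which gives free generators of the limit subalgebras that depend regularly on the parameter. None of the results just listed is used, including the Nazarov–Olshanski theorem. There is no induction on $n$ or on boundary strata: a single argument treats interior and boundary points alike. The recursive tensor product description of the limits is a separate result of [IR1], and we neither use nor reprove it.

Several ideas are borrowed.

- Writing quantum minors with a shift operator, as in Lemma 2, follows Talalaev [Tal].
- Lemma 3 is a variant of Popoviciu's refinement formula for divided differences; see [dB, §3]. The open set $U$ below is one of Brown's dihedral charts [B].
- Restriction to Hessenberg matrices is Tarasov's method for shift of argument algebras [T1], made explicit by Kostant [Ko]. Section 3 gives a Yangian analogue. The origin of our slice is the point at which [IR1] computes differentials.
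- Taking a bracket that creates a variable with a new large superscript, as in Section 4, is a standard device for Yangians; see [M, IR2].
- Reading the parameter from the quadratic part goes back to Vinberg [V] and to [AFV].

### 1.3. The facts we use

We use three standard facts.

**(A) The PBW theorem** [M, §1.4]. The algebra $P=\operatorname{gr}Y=\bigoplus_r P_r$, where $P_r=Y_r/Y_{r-1}$, is the polynomial ring in the symbols $x_{ij}^{(r)}$ of the $t_{ij}^{(r)}$, $r\ge1$.

The commutator induces a Poisson bracket $P_r\times P_s\to P_{r+s-1}$. With $x_{ij}^{(0)}=\delta_{ij}$, telescoping (1) gives

$$\{x_{ij}^{(r)},x_{kl}^{(s)}\}=\sum_{a=0}^{r-1}\Big(x_{kj}^{(a)}x_{il}^{(r+s-1-a)}-x_{kj}^{(r+s-1-a)}x_{il}^{(a)}\Big).\tag{2}$$

**(B) Commutativity** [M, §1.14]. The algebras $B(C)$ are commutative.

**(C) The cross-ratio embedding** ([GHP]; see also [AFV, Appendix]). The variety $\overline M$ is smooth, irreducible and projective, and $M$ is a dense open subset. Denote the marked points by $y_0,\dots,y_{n+1}$. The cross-ratios

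$$\chi_{ijkl}=\frac{(y_i-y_j)(y_k-y_l)}{(y_i-y_k)(y_j-y_l)},\qquad 0\le i<j<k<l\le n+1,$$

extend to the forgetful morphisms $\overline M\to\overline M_{0,4}=\mathbb P^1$. Together they give a closed embedding $\chi:\overline M\to\prod\mathbb P^1$. We have $\chi_{ijkl}=\infty$ exactly when a node of the curve separates the points labelled $i,k$ from those labelled $j,l$.

## 2. Generators on a chart

We use the coordinate $y=1/z$, so that

$$y_0=0,\qquad y_i=1/z_i\quad(i\in[n]),\qquad y_{n+1}=\infty .$$

For $0\le i<j<k\le n$ put $\alpha_{ijk}=(y_i-y_j)/(y_i-y_k)$. On $M$, all the cross-ratios are polynomials in these ratios:

$$\chi_{i,j,k,n+1}=\alpha_{ijk},\qquad \chi_{ijkl}=\alpha_{ijk}(1-\alpha_{jkl})\quad(l\le n).\tag{3}$$

Let $U\subset\overline M$ be the open set where all the $\alpha_{ijk}$ are finite. It contains $M$. The group $S_n$ acts on $\overline M$ by permuting the labels $1,\dots,n$.

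**Lemma 1.** *The $S_n$-translates of $U$ cover $\overline M$.*

*Proof.* Root the dual tree of a stable curve at the leaf $n+1$. List the other leaves in depth-first order, going first to the leaf $0$. Relabel $1,\dots,n$ so that the list reads $0,1,\dots,n$. The labels that any one node separates from $n+1$ now form an interval. So for $i<j<k$, no node separates $i,k$ from $j,n+1$. ∎

For $I\subset[n]$ define

$$\Delta_I(u)=\sum_{K\subset I}(-1)^{|I\setminus K|}\,t_K(u)=\sum_{r\ge 0}\Delta_I^{(r)}u^{-r}.$$

Put $x_{ij}(u)=\sum_{r\ge1}x_{ij}^{(r)}u^{-r}$, with no constant term. Let $D_I^{(r)}\in P_r$ be the coefficient of $u^{-r}$ in $\det\big(x_{ij}(u)\big)_{i,j\in I}$.

**Lemma 2.** *We have $\Delta_I^{(r)}=0$ for $r<|I|$. For every $r$, the element $\Delta_I^{(r)}$ lies in $Y_r$, and its image in $P_r$ is $D_I^{(r)}$.*

*Proof.* Let $L_{ij}$ be the operator $g(u)\mapsto t_{ij}(u)g(u-1)$ on $Y[[u^{-1}]]$. For $I=\{a_1,\dots,a_k\}$, expanding the products shows that

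$$\Delta_I(u)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,(L_{a_{\sigma(1)}a_1}-\delta_{\sigma(1),1})\cdots(L_{a_{\sigma(k)}a_k}-\delta_{\sigma(k),k})\cdot1 .$$

Each factor raises the order in $u^{-1}$ by at least one, because

$$(L_{ij}-\delta_{ij})g=(t_{ij}(u)-\delta_{ij})\,g(u-1)+\delta_{ij}\big(g(u-1)-g(u)\big).$$

This proves the first claim.

For any constant $c$, the coefficient of $u^{-r}$ in $t_{ij}(u-c)$ equals $t_{ij}^{(r)}$ modulo $Y_{r-1}$. So the coefficient of $u^{-r}$ in $t_K(u)$ lies in $Y_r$, and its image in $P_r$ is the coefficient of $u^{-r}$ in $\det(\delta_{ij}+x_{ij}(u))_{i,j\in K}$. The alternating sum of these determinants over $K\subset I$ is $\det(x_{ij}(u))_{i,j\in I}$. ∎

Let $C\in T^{\rm reg}$ and let $w$ be a variable. Put

$$f_i=\frac1{1-wy_i}\quad(0\le i\le n),\qquad f_I=\prod_{i\in I}f_i .$$

Thus $f_0=1$. For $i\ge1$ we have $f_i=z_i/(z_i-w)$ and $1-f_i=-w/(z_i-w)$. By the definition of $\Delta_I$,

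$$\sum_{I\subset[n]}f_I\,\Delta_I(u)=\sum_{K\subset[n]}t_K(u)\,f_K\prod_{i\in[n]\setminus K}(1-f_i).$$

Taking the coefficient of $u^{-r}$, $r\ge1$, and using Lemma 2, we get

$$G_r(w):=\sum_{1\le|I|\le r}f_I\,\Delta_I^{(r)}=\sum_{k=1}^n\frac{(-w)^{n-k}}{\prod_{i=1}^n(z_i-w)}\,\tau_k^{(r)}.\tag{4}$$

We now expand $G_r(w)$ in another basis of rational functions. For $b\in[n]$ and $r\ge1$, consider the interval

$$I_{b,r}=\{b-r+1,\dots,b\}\cap[n].\tag{5}$$

For fixed $r$, the $n$ functions $f_{I_{b,r}}$ are linearly independent: the $b$-th has a pole at $w=z_b$, and the earlier ones do not.

**Lemma 3.** *Let $I\subset[n]$ with $1\le|I|\le r$. There are polynomials $c_{I,b}^{(r)}$ in the $\alpha_{ijk}$ such that, for all $C\in T^{\rm reg}$,*

$$f_I=\sum_{b=1}^n c_{I,b}^{(r)}\,f_{I_{b,r}}.\tag{6}$$

*Proof.* For $i<j<k$ we have $y_j=(1-\alpha_{ijk})y_i+\alpha_{ijk}y_k$. The same relation therefore holds for $1/f_j,1/f_i,1/f_k$. Multiplying it by $f_if_jf_k$ gives

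$$f_if_k=(1-\alpha_{ijk})f_jf_k+\alpha_{ijk}f_if_j.\tag{7}$$

Let $k=\max I$. If $I=I_{k,r}$, there is nothing to prove. Otherwise choose $i<j<k$ as follows.

- If $I$ is not an interval, take $i=\min I$ and any $j\notin I$ between $i$ and $k$.
- If $I$ is an interval, then $1\notin I$ and $|I|<r$. Take $i=0$ and $j=1$.

In both cases (7) gives

$$f_I=(1-\alpha_{ijk})\,f_{(I\cup\{j\})\setminus\{i\}}+\alpha_{ijk}\,f_{(I\cup\{j\})\setminus\{k\}}.\tag{8}$$

Both new sets are nonempty subsets of $[n]$ with at most $r$ elements. The first has the same maximum as $I$ and a larger sum of elements. The second has a smaller maximum. Hence repeated use of (8) terminates, and it yields (6). ∎

The $c_{I,b}^{(r)}$ are regular functions on $U$. By linear independence, (6) determines them uniquely as functions. In particular,

$$c_{I_{a,r},\,b}^{(r)}=\delta_{ab}.\tag{9}$$

For $p\in U$, $b\in[n]$ and $r\ge1$, define

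$$\boxed{\,H_b^{(r)}(p)=\sum_{1\le|I|\le r}c_{I,b}^{(r)}(p)\,\Delta_I^{(r)}\in Y_r\,}\tag{10}$$

and let $B(p)$ be the subalgebra generated by all these elements.

Suppose $p\in M$ is the class of $C$. Then

$$G_r(w)=\sum_{b=1}^n f_{I_{b,r}}\,H_b^{(r)}(p).\tag{11}$$

By (11), the values of $G_r(w)$ span the same space as the $H_b^{(r)}(p)$. By (4), they span the same space as the $\tau_k^{(r)}$. Hence $B(p)=B(C)$.

The commutators of the elements (10) are regular in $p$, and they vanish on $M$ by (B). So **$B(p)$ is commutative for every $p\in U$.**

## 3. Freeness

In this section and the next, fix $p\in U$. Let

$$h_b^{(r)}=\sum_{1\le |I|\le r} c_{I,b}^{(r)}(p)\,D_I^{(r)}$$

be the image of $H_b^{(r)}(p)$ in $P_r$. Let $A\subset P$ be the subalgebra generated by all the $h_b^{(r)}$. It is Poisson commutative, because $B(p)$ is commutative.

Call $x_{ij}^{(r)}$, $r\ge 1$, a *slice variable* if $j=1$, or if $r=1$ and $i\ge j$. Call the other variables *frozen*. Let $R\subset P$ be the polynomial ring in the slice variables. Define a homomorphism $\rho:P\to R$ that fixes the slice variables, sends each $x_{i,i+1}^{(1)}$ to $1$, and sends all other frozen variables to $0$. For $n=3$,

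$$\rho\big(x_{ij}(u)\big)=\begin{pmatrix}x_{11}(u)&u^{-1}&0\\ x_{21}(u)&x_{22}^{(1)}u^{-1}&u^{-1}\\ x_{31}(u)&x_{32}^{(1)}u^{-1}&x_{33}^{(1)}u^{-1}\end{pmatrix}.$$

Put $J=\ker\rho$.

**Proposition 4.** *The elements $\rho(h_b^{(r)})$ freely generate $R$. Consequently the $h_b^{(r)}$ are algebraically independent, and $P=A\oplus J$.*

*Proof.* Give $x_{ij}^{(r)}$ the weight $r+i-j$. Then $D_I^{(r)}$ is homogeneous of weight $r$. The map $\rho$ preserves weights, since $x_{i,i+1}^{(1)}$ has weight $0$. The slice variables in row $b$ are

$$x_{bb}^{(1)},\ x_{b,b-1}^{(1)},\ \dots,\ x_{b1}^{(1)},\ x_{b1}^{(2)},\ x_{b1}^{(3)},\ \dots$$

Their weights are $1,2,3,\dots$, and we rename them $v_{b,1},v_{b,2},v_{b,3},\dots$.

Let $1\le|I|\le r$. By homogeneity, $\rho(D_I^{(r)})$ is a linear form in $v_{1,r},\dots,v_{n,r}$ plus a polynomial in slice variables of weight less than $r$. A term of $D_I^{(r)}$ contributes to the linear form only if all its factors but one have the form $x_{i,i+1}^{(1)}$. The exceptional factor must lie in row $b=\max I$. This forces $I$ to be an interval $\{a,\dots,b\}$, and the term to be

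$$(-1)^{b-a}\,x_{a,a+1}^{(1)}\cdots x_{b-1,b}^{(1)}\;x_{ba}^{(r-b+a)} .$$

The last factor is a slice variable exactly when $a=1$ or $r=b-a+1$, that is, when $I=I_{b,r}$. So the linear form is $\pm v_{b,r}$ if $I=I_{b,r}$, and it is zero if $I$ is none of the intervals (5). By (9),

$$\rho(h_b^{(r)})=\pm v_{b,r}+(\text{a polynomial in slice variables of weight}<r).$$

This is an invertible triangular change of variables. ∎

The $H_b^{(r)}(p)$ thus commute and have algebraically independent symbols. This gives the following.

**Corollary 5.** *The algebra $B(p)$ is the polynomial algebra on the $H_b^{(r)}(p)$, and $\operatorname{gr}B(p)=A$. The monomials $H_{b_1}^{(r_1)}(p)\cdots H_{b_m}^{(r_m)}(p)$ with $r_1+\dots+r_m\le r$, taken up to order, form a basis of $B(p)\cap Y_r$.* ∎

## 4. Maximality

The ring $P$ is a polynomial ring over $R$ in the differences $x-\rho(x)$, with $x$ frozen. These differences generate $J$.

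**Lemma 6.** $\{J,J\}\subset J$.

*Proof.* By the Leibniz rule, it suffices to show that $\rho\{x_{ij}^{(r)},x_{kl}^{(s)}\}=0$ for any two frozen variables. Here $j,l\ge2$, and we may assume $r\le s$.

If $s\ge2$, every term of (2) has a factor from column $j$ or $l$ with superscript at least $s$. The map $\rho$ kills that factor.

If $r=s=1$, then $i<j$ and $k<l$, and the bracket is $\delta_{kj}x_{il}^{(1)}-\delta_{il}x_{kj}^{(1)}$. It involves only variables $x_{ab}^{(1)}$ with $b\ge a+2$, and $\rho$ kills these too. ∎

**Proposition 7.** *The Poisson centralizer of $A$ in $P$ is $A$. The centralizer of $B(p)$ in $Y$ is $B(p)$.*

*Proof.* We have $P=A\oplus J$ and $\{A,A\}=0$. So for the first claim it suffices to show that no nonzero $F\in J$ satisfies $\{F,A\}=0$.

Suppose $F$ is such an element. Expand it over $R$ in the differences $x-\rho(x)$. Let $F_d$ be its lowest nonzero homogeneous part, of degree $d\ge1$, so that $F\in J^d$. Lemma 6 gives

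$$\{F,P\}=\{F,A\}+\{F,J\}\subset J^d .$$

On the other hand, for $g\in P$ the chain rule gives

$$\{F,g\}\equiv\sum_{x\text{ frozen}}\frac{\partial F_d}{\partial x}\,\rho\{x,g\}\pmod{J^d},$$

because the derivatives of $F$ in the slice variables lie in $J^d$. The sum on the right lies in $J^d$ and is homogeneous of degree $d-1$ in the differences. Hence it is zero.

Among the frozen variables that occur in $F_d$, choose one, $x_{qk}^{(m)}$, with the largest superscript $m$. Take $g=x_{k1}^{(s)}$, where $s\ge2$ exceeds the superscripts of all variables in $F_d$. For frozen $x_{ij}^{(r)}$ we have $j\geq 2$, so $\rho$ kills the second product in each summand of (2). Therefore

$$\sum_{\substack{x_{ij}^{(r)}\text{ frozen}\\ r\le m}}\frac{\partial F_d}{\partial x_{ij}^{(r)}}\;\sum_{a=0}^{r-1}\rho\big(x_{kj}^{(a)}\big)\,x_{i1}^{(r+s-1-a)}=0 .$$

The variable $x_{q1}^{(m+s-1)}$ occurs here only in the terms with $i=q$, $r=m$ and $a=0$. Since $x_{kj}^{(0)}=\delta_{kj}$, its coefficient is $\partial F_d/\partial x_{qk}^{(m)}$, which is nonzero. This contradiction proves the first claim.

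Now let $Q\in Y_r$ commute with $B(p)$. Its image in $P_r$ Poisson commutes with $A$, so it lies in $A=\operatorname{gr}B(p)$. Subtracting an element of $B(p)$ therefore moves $Q$ into $Y_{r-1}$. By induction on $r$, we get $Q\in B(p)$. ∎

## 5. The parameter space

### 5.1. Extending $\theta_r$

The bases in Corollary 5 depend regularly on $p$. So $p\mapsto(B(p)\cap Y_i)_{i=1}^r$ is a morphism on $U$ that extends $\theta_r$.

The group $S_n$ acts on $Y$ by the filtered automorphisms $t_{ij}(u)\mapsto t_{\pi(i)\pi(j)}(u)$. These send $t_K(u)$ to $t_{\pi(K)}(u)$, so $\theta_r$ is equivariant. Hence $\theta_r$ extends to every translate of $U$. The extensions agree on overlaps, because they agree on the dense set $M$. By Lemma 1 they glue to an equivariant morphism

$$\Theta_r:\overline M\to Z_r .$$

It is surjective, since $\overline M$ is projective.

### 5.2. The inverse

**Proposition 8.** *For $r\ge2$, the morphism $\Theta_r$ is an isomorphism.*

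*Proof.* For $0\le i<j\le n$, define a linear functional $\ell_{ij}$ on $Y_2$ as follows. Pass to $P_2$. Then take the coefficient of $x_{jj}^{(2)}$ if $i=0$, and minus the coefficient of $x_{ij}^{(1)}x_{ji}^{(1)}$ if $i>0$. We have

$$D_{\{j\}}^{(2)}=x_{jj}^{(2)},\qquad D_{\{i,j\}}^{(2)}=x_{ii}^{(1)}x_{jj}^{(1)}-x_{ij}^{(1)}x_{ji}^{(1)} .$$

So (4) gives

$$\ell_{ij}(G_2(w))=f_if_j.\tag{12}$$

Let $p\in M$. Note that $H_b^{(1)}=t_{bb}^{(1)}$. By Corollary 5 and (11), the space $B(p)\cap Y_2$ is spanned by the values of $G_2(w)$ together with the elements $1$, $t_{bb}^{(1)}$ and $t_{aa}^{(1)}t_{bb}^{(1)}$. Every $\ell_{ij}$ vanishes on these last elements. Hence (7) and (12) give, for $i<j<k$,

$$\ell_{ik}-\ell_{jk}=\alpha_{ijk}(p)\,(\ell_{ij}-\ell_{jk})\qquad\text{on }B(p)\cap Y_2.\tag{13}$$

We next check that $\ell_{ij}-\ell_{jk}$ is nonzero on $B(p)\cap Y_2$ for every $p\in U$. Telescoping the identity $f_i-f_k=w(y_i-y_k)f_if_k$ gives

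$$f_if_k=\sum_{i<b\le k}\frac{y_{b-1}-y_b}{y_i-y_k}\,f_{b-1}f_b .$$

Since $f_{I_{b,2}}=f_{b-1}f_b$, comparison with (11) and (12) shows that, on $M$,

$$\ell_{ik}\big(H_b^{(2)}\big)=\begin{cases}\dfrac{y_{b-1}-y_b}{y_i-y_k}&\text{if }i<b\le k,\\[2mm]0&\text{otherwise.}\end{cases}$$

Put $E_j=H_1^{(2)}+\dots+H_j^{(2)}$. For $i<j<k$ we obtain

$$\ell_{ij}(E_j)=1,\qquad\ell_{jk}(E_j)=0.\tag{14}$$

These equalities hold on $M$, and hence on all of $U$.

Now fix $p_0\in U$. The second factor $\operatorname{Gr}(N_2,Y_2)$ gives a tautological vector bundle on $Z_r$. On an open neighbourhood $V$ of $\Theta_r(p_0)$, choose regular sections $e_j:V\to Y_2$ of this bundle with $e_j(\Theta_r(p_0))=E_j(p_0)$. By (14), after shrinking $V$, the functions

$$a_{ijk}=\frac{(\ell_{ik}-\ell_{jk})(e_j)}{(\ell_{ij}-\ell_{jk})(e_j)}$$

are regular on $V$. By (13), $a_{ijk}\circ\Theta_r=\alpha_{ijk}$ on $M\cap\Theta_r^{-1}(V)$.

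Substituting $a_{ijk}$ for $\alpha_{ijk}$ in (3) defines a morphism $\psi:V\to\prod\mathbb P^1$. The equality $\psi\circ\Theta_r=\chi$ holds on $M\cap\Theta_r^{-1}(V)$, and so on all of $\Theta_r^{-1}(V)$ by density. The map $\Theta_r$ is surjective, $V$ is reduced, and $\chi$ is a closed embedding. Therefore $\psi$ factors through $\chi(\overline M)$, and $\chi^{-1}\circ\psi$ is inverse to $\Theta_r:\Theta_r^{-1}(V)\to V$.

By Lemma 1 and surjectivity, the $S_n$-translates of such sets $V$ cover $Z_r$. Hence $\Theta_r$ is an isomorphism. ∎

### 5.3. Proof of the Theorem

The maps $\Theta_r$ are compatible with the projections $Z_{r+1}\to Z_r$. So Proposition 8 proves part 1.

By construction, the limit subalgebra at a point $p\in U$ is $\bigcup_r(B(p)\cap Y_r)=B(p)$. By Lemma 1, every limit subalgebra is the image of some such $B(p)$ under a filtered automorphism of $Y$. Parts 2 and 3 now follow from Corollary 5 and Proposition 7. ∎

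**Example.** For $n=2$, the chart $U\subset\overline M_{0,4}=\mathbb P^1$ is the affine line with coordinate $\alpha=\alpha_{012}=z_2/z_1$. The generators are $t_{11}^{(1)}$, $t_{22}^{(1)}$ and, for $r\ge2$,

$$H_1^{(r)}=t_{11}^{(r)}+\alpha\,t_{22}^{(r)},\qquad H_2^{(r)}=q^{(r)}-H_1^{(r)},$$

where $q^{(r)}$ is the coefficient of $u^{-r}$ in the quantum determinant $t_{\{1,2\}}(u)$. At $\alpha=0$ they generate the Gelfand–Tsetlin subalgebra. At $\alpha=1$ they generate the Bethe subalgebra of the identity matrix with $t_{11}^{(1)}$ adjoined.
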